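\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bx}{\mathbf{x}}
\begin{document}

\title{Dressed truncated Hilbert space approach to the 2d $\phi^{4}$ theory:\\
the finite volume spectrum at subpolynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We modify the truncated Hilbert space approach to the two dimensional $\phi^{4}$ theory by evolving the basis states for a short Euclidean time. We prove that the low lying finite volume levels can then be computed to accuracy $\varepsilon$, as upper bounds, in $\varepsilon^{-o(1)}$ deterministic arithmetic operations. This count includes the evaluation of all matrix elements. The result holds at every coupling, in both phases, and for periodic and antiperiodic boundary conditions. In terms of the dimension $D$ of the truncated space the error is at most $\exp[-c(\log D)^{8/7}]$, while the raw and the renormalized energy truncations converge as powers of $1/\log D$. The statement is asymptotic and we present no numerical data.
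\end{abstract}

\section{Introduction}

The spectrum of an interacting quantum field theory is rarely known in closed form. Outside the integrable models it has to be computed, and it is natural to ask how the work grows with the required precision.

Hamiltonian truncation, which became popular through the work of Yurov and Zamolodchikov \cite{YZ}, diagonalizes the finite volume Hamiltonian on the unperturbed states below a cut. Rychkov and Vitale applied it to the two dimensional $\phi^{4}$ theory in the massive Fock basis \cite{RV1,RV2}. Bajnok and L\'ajer \cite{BL} mapped the finite size spectrum of the broken phase in the periodic and antiperiodic sectors, and extracted masses and scattering phases from it. Their precision was limited by the truncation error, whose leading term they fitted as $e_{cut}^{-2}\log^{2}e_{cut}$. The dimension $D$ of the truncated space grows exponentially in $\sqrt{e_{cut}}$, so this error is roughly $(\log D)^{-4}$.

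Later work raised the power of the cut. Tail states \cite{EMRV} and effective theory matching \cite{CFHL} give errors of order $e_{cut}^{-3}$. The next order gives $e_{cut}^{-4}$ \cite{DFH}, and part of the following one is known \cite{MRP}. These rates rest on power counting and numerical evidence, and each is still a power of $1/\log D$. L\'ajer and Konik \cite{LK} use Krylov states whose matrix elements are evaluated by Monte Carlo integration. In infinite volume, Tilloy \cite{Til} found numerical evidence that relativistic continuous matrix product states approximate the vacuum energy density faster than any power of the number of parameters. We are not aware of a published proof that any method computes the spectrum of the continuum model with an error decaying faster than every power of the cost. Our aim is to give such a method, with a proof.

\medskip\noindent\textbf{Theorem.} \emph{Fix the volume $L$, the boundary condition and the parameters of the Hamiltonian (\ref{H}), with any positive quartic coupling. Let $E_{0}\le E_{1}\le\dots$ be its levels in units of $1/L$, either in the whole Fock space or in the zero momentum sector of a given field parity. There is a deterministic algorithm which, for every small enough $\varepsilon$, returns numbers $\tilde E_{i}$ with}
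\begin{equation}
E_{i}\le\tilde E_{i}\le E_{i}+\varepsilon\qquad\text{\emph{for all levels with}}\quad E_{i}\le\tfrac13\left(\log\tfrac1\varepsilon\right)^{7/4}. \label{main1}
\end{equation}
\emph{It solves one generalized eigenvalue problem of dimension $D\le\exp[O((\log\frac1\varepsilon)^{7/8})]$, and its total number of arithmetic operations is at most}
\begin{equation}
\exp\left[O\left(\log\tfrac1\varepsilon\;\frac{\log\log\log\frac1\varepsilon}{\log\log\frac1\varepsilon}\right)\right]=\varepsilon^{-o(1)}. \label{main2}
\end{equation}

An operation is an addition, subtraction, multiplication, division or comparison of real numbers. The constants depend on the fixed parameters.

The method combines several known ideas. We apply the variational principle to the transfer matrix, as is done in lattice spectroscopy \cite{LW,Blo}. We enlarge the mini Hilbert space of the zero mode \cite{RV2,BL} to a growing number of modes, and cut off its large fields; the use of a field cut to tame perturbation theory appears in \cite{Meu}. The remaining expansion is summed by Polchinski's equation \cite{Pol,BK}, with Taylor expansions in dyadic cells as in the fast multipole method \cite{GR}. The key point is that a single choice of the evolution time makes the truncated space small and, at the same time, makes a low order of the expansion sufficient.

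The plan of the paper is the following. Section 2 collects the free field results that we use, and section 3 defines the model. In section 4 we construct the truncated space and bound the error of its eigenvalues. Section 5 deals with the matrix elements. In section 6 we complete the proof and compare with earlier methods, and we conclude in section 7. Appendix A derives an energy bound, and Appendix B contains the summation algorithm.

\section{Free field results}

In this section we fix the notation and recall standard facts \cite{Simon,GJ}. We choose units with $L=1$. The momenta are $k\in2\pi\mathbb{Z}$ for periodic and $k\in2\pi(\mathbb{Z}+\frac12)$ for antiperiodic boundary conditions, and $\omega_{k}=\sqrt{m^{2}+k^{2}}$ with $m>0$. We expand the field as
\begin{equation}
\phi(x)=\sum_{k}q_{k}e_{k}(x)\quad;\qquad\phi_{M}(x)=\sum_{|k|\le M}q_{k}e_{k}(x),
\end{equation}
where $e_{k}=\sqrt2\cos kx$ for $k>0$, $e_{k}=\sqrt2\sin kx$ for $k<0$ and $e_{0}=1$. The Fock space is the $L^{2}$ space of independent centered Gaussian variables $q_{k}$ with variances $1/2\omega_{k}$. We write $\EE$ and $\Pr$ for Gaussian expectations and probabilities. Fock states are products of normalized Hermite polynomials, and
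\begin{equation}
\langle\psi,H_{0}\psi\rangle=\frac12\sum_{k}\EE\left|\partial\psi/\partial q_{k}\right|^{2}. \label{Dir}
\end{equation}
The Euclidean field $\phi(\tau,x)$ is obtained by promoting each $q_{k}$ to a stationary Gaussian process with covariance $e^{-\omega_{k}|\tau-\tau'|}/2\omega_{k}$. Its propagator is denoted by $C$.

We need two inequalities. By Nelson's hypercontractive estimate, a polynomial $F$ of degree at most $r$ in Gaussian variables, or an $L^{2}$ limit of such polynomials, satisfies
\begin{equation}
\|F\|_{p}\le(p-1)^{r/2}\|F\|_{2}\quad;\qquad p\ge2. \label{hyp}
\end{equation}
If $U$ is real and both $U$ and $e^{-U}$ have finite moments of all orders, the logarithmic Sobolev inequality \cite{Gross} gives
\begin{equation}
H_{0}+U\ge-\frac m2\log\EE\,e^{-2U/m}. \label{LS}
\end{equation}
We also use the inequalities of Young and of Hausdorff--Young, and the theorem of M. Riesz that Fourier partial sums are uniformly bounded on $L^{4}$ \cite{Katz}. For antiperiodic functions these are applied on the doubled circle.

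Norms of functions of $x$ refer to the interval $[0,1]$. The symbols $O$ and $\lesssim$ hide constants which depend only on the parameters of the Hamiltonian, and $\poly(\ell)$ stands for $\ell^{O(1)}$.

\section{Quantum theory}

The Hamiltonian is
\begin{equation}
H=H_{0}+V\quad;\qquad V=\int_{0}^{1}:\!v(\phi)\!:dx\quad;\qquad v(\phi)=g_{4}\phi^{4}+g_{2}\phi^{2}+g_{0}, \label{H}
\end{equation}
with $g_{4}>0$ and arbitrary real $g_{2},g_{0}$. Normal ordering is at mass $m$ in the finite volume. The model of \cite{BL} has, in their notation, $g_{4}=m^{2}g/6$ and $g_{2}=m^{2}(g\tilde z-1)$, with the Casimir energy included in $g_{0}$.

The operator $H$ is essentially self-adjoint on the span of the Fock states, and the Feynman--Kac--Nelson formula holds \cite{Rosen,Simon}: for $f,f'\in L^{2}$ real,
\begin{equation}
\langle f,e^{-sH}f'\rangle=\EE\left[f(\phi(0))\,f'(\phi(s))\,e^{-W}\right]\quad;\qquad W=\int_{0}^{s}d\tau\int_{0}^{1}:\!v(\phi)\!:dx. \label{FK}
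\end{equation}
In Appendix A we show that there is a constant $\delta>0$ such that for all $M\ge2$
\begin{equation}
H\ge\frac12H_{0}+\delta\int_{0}^{1}\phi_{M}^{4}\,dx-O(\log^{2}M). \label{coer}
\end{equation}
In particular, $H$ is bounded below and has discrete spectrum. The same is true for $H_{0}+2V$.

\section{Truncated Hilbert space approach}

In this section we define the truncated space and show that it determines the levels with an exponentially small error. All scales are tied to one parameter $\kappa$, which is a power of two:
\begin{equation}
t=\kappa^{-3}\quad;\qquad M=\kappa^{3}\quad;\qquad\ell=\kappa^{4}\quad;\qquad\cE=\ell/t=\kappa^{7}. \label{scales}
\end{equation}
Here $t$ is the evolution time, $M$ is the momentum cut of the mini Hilbert space, and $\cE$ is the energy scale of the truncation. The final error will be of order $e^{-\ell/2}$. Every estimate below is meant for large enough $\kappa$.

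\subsection{Mini Hilbert space}

We call the modes with $|k|\le M$ soft and the others hard. There are at most $M$ soft modes. We divide the space of their coordinates into cubes of side $1/\cE$, and keep a cube if at its center
\begin{equation}
\|\phi_{M}\|_{4}\le\rho+1\quad;\qquad\rho=\left\lceil(16\cE/\delta)^{1/4}\right\rceil=O(\kappa^{7/4}).
\end{equation}
Within a cube $\phi_{M}(x)$ varies by less than $1$. Hence
\begin{equation}
\|\phi_{M}\|_{4}\le\rho+2\ \text{ on the kept cubes}\quad;\qquad\|\phi_{M}\|_{4}>\rho\ \text{ on the others}. \label{cubes}
\end{equation}
For the hard modes we cut the conformal energy, as in \cite{BL}: we keep the Fock states $F$ whose occupation numbers satisfy $\sum_{k}|k|n_{k}\le12\cE$. The truncated space has the orthonormal basis
\begin{equation}
f=\Pr(Q)^{-1/2}\,\mathbf 1_{Q}\,F, \label{basis}
\end{equation}
where $Q$ is a kept cube. We denote the projector on this space by $P$.

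Each $F$ has degree at most $12\cE/M=12\ell$. It involves $O(\sqrt\cE)=O(\ell^{7/8})$ different modes, since $r$ different modes have energy at least of order $r^{2}$. On a kept cube $|q_{k}|\le\rho+2$, so there are $e^{O(M\log\ell)}$ such cubes. For any $0<\beta<1$ the number of hard states is at most
\[
e^{12\beta\cE}\prod_{|k|>M}(1-e^{-\beta|k|})^{-1}\le e^{12\beta\cE+O(1/\beta)}.
\]
With $\beta=\cE^{-1/2}$ we obtain for the dimension
\begin{equation}
D\le e^{O(\ell^{7/8})}. \label{dim}
\end{equation}

This space does not approximate the eigenstates accurately. We only need it to contain half of the weight of each low energy state. Let $\Pi$ be the spectral projector of $H$ on energies up to $\cE$. We claim that
\begin{equation}
\Pi P\Pi\ge\tfrac12\Pi. \label{half}
\end{equation}
To see this, take a normalized $\psi=\Pi\psi$. By (\ref{coer}) the expectation value of $H_{0}$ is at most $3\cE$, and that of $\int\phi_{M}^{4}$ is at most $2\cE/\delta$. The projector $P$ is the product of three commuting projectors: $P_{1}$ restricts to the kept cubes, $P_{2}$ averages over each cube, and $P_{3}$ cuts the hard energy. Markov's inequality gives
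\[
\|(1-P_{1})\psi\|^{2}\le\tfrac18\quad;\qquad\|(1-P_{3})\psi\|^{2}\le\tfrac14.
\]
Along an edge of a kept cube the exponent $\omega_{k}q_{k}^{2}$ of the Gaussian density changes by $O(M\rho/\cE)$, which tends to zero. The measure on the cube is therefore a product of one dimensional measures with Poincar\'e constant at most $\cE^{-2}$, and the product has the same constant. By (\ref{Dir}),
\[
\|P_{1}(1-P_{2})\psi\|^{2}\le2\cE^{-2}\langle\psi,H_{0}\psi\rangle\le6/\cE.
\]
The sum of these three terms bounds $\|(1-P)\psi\|^{2}$ and is below $\frac12$, which proves (\ref{half}).

\subsection{Dressed eigenvalue problem}

We first introduce a projector $S$ which selects the sector. For the whole Fock space $S=1$. Otherwise $S$ is the average of the $\cE$ translations by multiples of $2/\cE$, multiplied by the projector on the chosen field parity. This keeps the momenta in $\pi\cE\mathbb{Z}$. The momentum is bounded by $H_{0}$, so an eigenstate of energy at most $\cE$ has momentum at most $3\cE<\pi\cE$ in absolute value. Up to energy $\cE$ the range of $S$ thus contains exactly the levels of the chosen sector.

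With the transfer matrix $T=e^{-tH}$ we form the real symmetric $D\times D$ matrices
\begin{equation}
A=PST^{2}P\quad;\qquad B=PSTP.
\end{equation}
Here $B$ is the Gram matrix of the dressed states $ST^{1/2}f$, and $A$ is the matrix of $T$ between them. The Gram matrix can be singular, so errors in the entries must be treated with care (see \cite{ELN} for a different regularization). Suppose that we know symmetric matrices $\tilde A,\tilde B$ with
\begin{equation}
\|\tilde A-A\|\le\eta\quad;\qquad\|\tilde B-B\|\le\eta\quad;\qquad\eta=e^{-\ell}. \label{need}
\end{equation}
Then $\tilde B+2\eta$ is positive definite. Let $\mu_{0}\ge\mu_{1}\ge\dots$ be the eigenvalues of
\begin{equation}
(\tilde A-\eta)f=\mu\,(\tilde B+2\eta)f. \label{gevp}
\end{equation}
We now show that every level with $E_{i}\le\cE/8$ satisfies
\begin{equation}
E_{i}\le-\frac1t\log\mu_{i}\le E_{i}+e^{-\ell/2}. \label{levels}
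\end{equation}

Put $\lambda_{i}=e^{-tE_{i}}$, so that $e^{-\ell/8}\le\lambda_{i}\le2$. To each normalized $\psi$ in the span of the lowest $i+1$ eigenstates of the sector we assign the truncated vector
\[
f=P(\Pi P\Pi)^{-1}\psi,
\]
where the inverse is taken on the range of $\Pi$. Then $\Pi f=\psi$, so these vectors span a space of dimension $i+1$. By (\ref{half}) we have $\|f\|^{2}=\langle\psi,(\Pi P\Pi)^{-1}\psi\rangle\le2$. The difference $f-\psi$ thus has norm at most $1$, and it contains only energies above $\cE$, where $T\le e^{-t\cE}=\eta$. With $\gamma=\langle\psi,T\psi\rangle\ge\lambda_{i}$ we find
\[
\langle f,Af\rangle\ge\langle\psi,T^{2}\psi\rangle\ge\lambda_{i}\gamma\quad;\qquad\langle f,Bf\rangle\le\gamma+\eta.
\]
Hence
\[
\frac{\langle f,(\tilde A-\eta)f\rangle}{\langle f,(\tilde B+2\eta)f\rangle}\ge\frac{\lambda_{i}\gamma-4\eta}{\gamma+7\eta}\ge\lambda_{i}\left(1-\frac{18\eta}{\lambda_{i}^{2}}\right)\ge\lambda_{i}\left(1-18e^{-3\ell/4}\right).
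\]
By the min-max principle the last expression is a lower bound for $\mu_{i}$. This gives $\mu_{i}>0$ and the right inequality in (\ref{levels}).

Conversely, there is a subspace of dimension $i+1$ on which
\[
\langle f,Af\rangle\ge\langle f,(\tilde A-\eta)f\rangle\ge\mu_{i}\langle f,(\tilde B+2\eta)f\rangle\ge\mu_{i}\left(\langle f,Bf\rangle+\eta\|f\|^{2}\right).
\]
The map $f\mapsto ST^{1/2}f$ is then injective on this subspace, and the Rayleigh quotient of $T$ on its image is at least $\mu_{i}$. So $\lambda_{i}\ge\mu_{i}$, which is the left inequality.

\section{Description of the matrix elements}

In this section we compute the entries of $A$ and $B$ with error at most $e^{-2\ell}$. After symmetrization this implies (\ref{need}), because $D\le e^{\ell}$.

Each entry is an average, with signs, of $O(\cE)$ numbers $\langle f,e^{-sH}f'\rangle$, where $s=t$ or $s=2t$. Here $f$ is a basis state (\ref{basis}), and $f'$ is a basis state acted on by a translation and possibly by $\phi\to-\phi$. These symmetries rotate the pairs $(q_{k},q_{-k})$ and preserve $\|\phi_{M}\|_{4}$. So $f'$ has the form (\ref{basis}) in rotated coordinates, with a cube $Q'$ and a hard state $F'$. Inside expectation values $f$ always refers to time $0$ and $f'$ to time $s$.

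\subsection{Expansion around the mini Hilbert space}

Let $\xi$ denote the soft coordinates at the two times $0$ and $s$. On the strip $0\le\tau\le s$ we split
\begin{equation}
\phi=h+\zeta\quad;\qquad h=\EE[\phi|\xi]=\sum_{|k|\le M}\frac{q_{k}(0)\sinh\omega_{k}(s-\tau)+q_{k}(s)\sinh\omega_{k}\tau}{\sinh\omega_{k}s}\,e_{k}(x).
\end{equation}
The field $\zeta$ is independent of $\xi$. The binomial formula for normal ordered powers gives $W=X+\Delta$ with
\begin{equation}
X=\int:\!v(h)\!:\quad;\qquad\Delta=\sum_{r=1}^{4}\frac1{r!}\int v_{r}:\!\zeta^{r}\!:\quad;\qquad v_{r}=\ :\!v^{(r)}(h)\!:\,.
\end{equation}
The integrals are over the strip, and each field is normal ordered with respect to its own covariance. We keep $e^{-X}$ exact and expand $e^{-\Delta}$.

The function $h$ solves the massive Laplace equation with boundary values $\phi_{M}(0)$ and $\phi_{M}(s)$. By the maximum principle it is a sum of convolutions of these values with nonnegative kernels of total mass at most one. For $\xi\in Q\times Q'$, eq. (\ref{cubes}) therefore gives $\|h(\tau)\|_{4}\le\rho+2$. The variance of $h$ is $O(\log M)$, so $X\ge-O(t\log^{2}M)$. On $Q\times Q'$ we obtain
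\begin{equation}
-1\le X\lesssim t\rho^{4}\lesssim\ell\quad;\qquad\|v_{1}(\tau)\|_{4/3}\lesssim\rho^{3}\quad;\qquad\|v_{r}(\tau)\|_{2}\lesssim\rho^{4-r}\quad(r=2,3,4). \label{vr}
\end{equation}

Next we bound the covariance $C'(\tau,\tau';x-x')$ of $\zeta$. For a hard mode its Fourier coefficient is $e^{-\omega_{k}|\tau-\tau'|}/2\omega_{k}$. For a soft mode it is the Dirichlet Green function of $-\partial_{\tau}^{2}+\omega_{k}^{2}$ on $[0,s]$, which lies between $0$ and $s/4\le1/2M$. In both cases the coefficient is nonnegative and at most
\begin{equation}
a_{k}=\frac1{|k|+M}\quad;\qquad\|a\|_{p}\lesssim t^{1-1/p}\quad\text{for fixed }p>1.
\end{equation}
At fixed $\xi$ the variance of $\int v_{r}:\!\zeta^{r}\!:$ is $r!\iint v_{r}\,(C')^{r}\,v_{r}$. For $r\ge2$, Young's inequality bounds the Fourier coefficients of $(C')^{r}$ by $\|a\|_{r/(r-1)}^{r}\lesssim t$. The two time integrals give another factor $O(t^{2})$, so the variance is $O(t^{3}\rho^{8-2r})$. For $r=1$ the H\"older and Hausdorff--Young inequalities give
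\[
\sum_{k}a_{k}|\hat v_{1}(\tau,k)||\hat v_{1}(\tau',k)|\lesssim\|a\|_{2}\|v_{1}(\tau)\|_{4/3}\|v_{1}(\tau')\|_{4/3}\lesssim t^{1/2}\rho^{6},
\]
and the variance is $O(t^{5/2}\rho^{6})$. We now apply (\ref{hyp}) to each term. For $2\le p\le\ell$ and $\xi\in Q\times Q'$,
\begin{eqnarray}
\EE\left[|\Delta|^{p}\,|\,\xi\right]^{1/p} & \lesssim & \ell^{1/2}t^{5/4}\rho^{3}+t^{3/2}\left(\ell\rho^{2}+\ell^{3/2}\rho+\ell^{2}\right)\nonumber\\
 & \lesssim & \kappa^{7/2}+\kappa^{3}+\kappa^{13/4}+\kappa^{7/2}\ \lesssim\ \ell^{7/8}. \label{Delta}
\end{eqnarray}
The scales (\ref{scales}) were chosen so that the exponents of $\ell$ in (\ref{dim}) and in (\ref{Delta}) are both below one.

We stop the expansion at the order
\begin{equation}
n=\left\lceil80\,\ell/\log\ell\right\rceil\quad;\qquad I=\sum_{r<n}\frac{(-1)^{r}}{r!}\,\EE\left[ff'e^{-X}\Delta^{r}\right]. \label{I}
\end{equation}
Note that $4n\le\ell$ and $\ell^{O(n)}=e^{O(\ell)}$. By (\ref{FK}), Taylor's theorem and the Cauchy--Schwarz inequality,
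\begin{eqnarray*}
\left|\langle f,e^{-sH}f'\rangle-I\right| & \le & \frac1{n!}\,\EE\left[|ff'|\,|\Delta|^{n}\left(e^{-X}+e^{-W}\right)\right]\\
 & \le & \frac1{n!}\,\EE\left[|ff'|\Delta^{2n}\right]^{1/2}\EE\left[|ff'|\left(e^{-X}+e^{-W}\right)^{2}\right]^{1/2}.
\end{eqnarray*}
The last factor is $O(1)$. Indeed $X\ge-1$, while $\EE[|ff'|e^{-2W}]=\langle|f|,e^{-s(H_{0}+2V)}|f'|\rangle=O(1)$.

In the other factor we condition on $\xi$. The hard states are independent of $\xi$, and
\begin{equation}
\|F\|_{4}\|F'\|_{4}\le3^{12\ell}\quad;\qquad\EE\left[\mathbf 1_{Q}\mathbf 1_{Q'}\right]\le\sqrt{\Pr(Q)\Pr(Q')}, \label{aux}
\end{equation}
by (\ref{hyp}) and the Cauchy--Schwarz inequality. H\"older's inequality and (\ref{Delta}) with $p=4n$ then give $\EE[|ff'|\Delta^{2n}]\le3^{12\ell}\,O(\ell^{7/8})^{2n}$. Since $n!\ge(n/e)^{n}$,
\begin{equation}
\left|\langle f,e^{-sH}f'\rangle-I\right|\lesssim3^{6\ell}\left(\frac{O(\ell^{7/8})}{n}\right)^{n}=e^{(6\log3-10+o(1))\ell}, \label{rem}
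\end{equation}
which is smaller than $e^{-3\ell}$.

\subsection{Moments in a background field}

To evaluate $I$ we single out the soft modes, together with the modes $\pm k$ that occur in $F$ or $F'$. For each of them we write
\begin{equation}
q_{k}(0)=\frac{Z_{k}}{\sqrt{2\omega_{k}}}\quad;\qquad q_{k}(s)=e^{-\omega_{k}s}q_{k}(0)+\sqrt{\frac{1-e^{-2\omega_{k}s}}{2\omega_{k}}}\,Z_{k}'. \label{Z}
\end{equation}
This defines a vector $Z$ of $\nu=O(\ell^{7/8})$ independent standard Gaussian variables, which determines $f$, $f'$ and $X$. On the strip $\EE[\phi|Z]=\chi_{Z}$, where
\begin{equation}
\chi_{u}=\sum_{k}\frac{e_{k}(x)}{\sqrt{2\omega_{k}}}\left(u_{k}e^{-\omega_{k}\tau}+u_{k}'\,\frac{e^{-\omega_{k}(s-\tau)}-e^{-\omega_{k}(s+\tau)}}{\sqrt{1-e^{-2\omega_{k}s}}}\right)\quad;\qquad u\in\mathbb{C}^{\nu}. \label{chi}
\end{equation}
All frequencies here are at most $16\cE$, and $(1-e^{-2\omega_{k}s})^{-1}\lesssim1/t$.

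Let us introduce the moments of the interaction in this background:
\begin{equation}
G_{r}(u)=\EE\left[W(\phi+\chi_{u})^{r}\right]=\sum_{|\alpha|\le4r}G_{r,\alpha}u^{\alpha}.
\end{equation}
Shifting $\phi$ by $\chi_{u}$ shifts $Z$ by $u$ and leaves $\phi-\chi_{Z}$ unchanged. The monic Hermite polynomials satisfy $\EE\,\mathrm{He}_{\alpha}(Z+u)=u^{\alpha}$. It follows that $\EE[W^{r}|Z]=\sum_{\alpha}G_{r,\alpha}\mathrm{He}_{\alpha}(Z)$. Substituting $\Delta=W-X$ in (\ref{I}) we get
\begin{equation}
I=\sum_{r+i<n}\frac{(-1)^{r}}{r!\,i!}\sum_{|\alpha|\le4r}G_{r,\alpha}\,\EE\left[ff'e^{-X}X^{i}\,\mathrm{He}_{\alpha}(Z)\right]. \label{I2}
\end{equation}

The expectation values in (\ref{I2}) are at most $e^{O(\ell)}$ in absolute value. To check this, note that on $Q\times Q'$ both $X$ and the soft components of $Z$ are bounded by $\poly(\ell)$, so they contribute $\ell^{O(n)}$. The hard part of $\mathrm{He}_{\alpha}$ has $L^{2}$ norm at most $\sqrt{(4n)!}$, and the rest is bounded by (\ref{aux}). The number of terms is at most $n^{2}(4n+1)^{\nu}=e^{o(\ell)}$. So there is a constant $K$ such that errors of size $e^{-K\ell}$ in the coefficients $G_{r,\alpha}$ change $I$ by at most $e^{-3\ell}$.

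We obtain the coefficients by a discrete Fourier transform from the values of $G_{r}$ at the $(4n+1)^{\nu}$ points whose coordinates are $(4n+1)$-th roots of unity. The error of a coefficient is at most the largest error of the values. In Appendix B we show that at each of these points the moments $G_{r}(u)$, $r<n$, can be computed with error $e^{-K\ell}$ in
\begin{equation}
\exp\left[O\left(\ell\,\frac{\log\log\ell}{\log\ell}\right)\right] \label{cost}
\end{equation}
operations.

\subsection{Remaining integrals}

Each expectation value in (\ref{I2}) is the product of a hard and a soft factor. The hard factor splits further over the pairs $\pm k$. Each pair gives the Gaussian integral of a polynomial of degree $O(\ell)$ in four variables, which takes $\poly(\ell)$ operations.

The soft factor is an integral over the box $Q\times Q'$ of dimension at most $2M$. Its integrand is a polynomial times the exponential of a quartic polynomial, namely of $-X$ minus the Gaussian exponent. On the box this quartic polynomial is bounded by $\poly(\ell)$, and all other factors, including $\Pr(Q)^{-1/2}$ and $\Pr(Q')^{-1/2}$, are bounded by $e^{\poly(\ell)}$. We replace the exponential by its Taylor polynomial of a suitable degree $\poly(\ell)$. This makes the error smaller than $e^{-\ell^{c}}$ for any prescribed constant $c$. The resulting polynomial has $e^{O(M\log\ell)}$ coefficients, and we integrate it term by term. The numbers $\Pr(Q)$ and $\Pr(Q')$ are found in the same way.

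The coefficients $G_{r,\alpha}$ are at most $e^{O(\ell)}$, by the Wick sum in Appendix B. So $c=2$ keeps the effect of these errors on $I$ below $e^{-3\ell}$.

\section{Error analysis and interpretations}

In this section we collect the estimates and discuss what they give for the spectrum.

\subsection{Accuracy and total cost}

Given $\varepsilon$, we take the smallest power of two $\kappa$ with $2e^{-\ell/2}\le\varepsilon$. Then $2\log\frac2\varepsilon\le\ell\le32\log\frac2\varepsilon$, and the condition $E_{i}\le\cE/8=\ell^{7/4}/8$ covers all the levels in (\ref{main1}).

Each matrix element has three errors of size at most $e^{-3\ell}$: the remainder (\ref{rem}), the error of the moments, and the error of the soft integrals. We also need square roots, values of elementary functions, the time integrals of exponentials in the coefficients of $X$, and the one dimensional integrals of Appendix B. Taylor expansion on short intervals gives each of these numbers with error $e^{-\ell^{c}}$, for any fixed $c$, in $\poly(\ell)$ operations. The derivatives of our formulas with respect to these numbers are bounded by $e^{\poly(\ell)}$; for the moments this is read off from the Wick sum. A fixed $c$ is therefore enough. The total error of an entry is below $e^{-2\ell}$, so (\ref{need}) and (\ref{levels}) hold.

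We locate the eigenvalues of (\ref{gevp}) by bisection. The number of eigenvalues above $\mu$ is the number of positive eigenvalues of $\tilde A-\eta-\mu(\tilde B+2\eta)$, which symmetric Gaussian elimination gives in $O(D^{3})$ operations. After $O(\ell)$ steps per level, and rounding upwards, we have a number $\tilde E_{i}$ which exceeds $-t^{-1}\log\mu_{i}$ by at most $e^{-\ell/2}$. Together with (\ref{levels}) this proves (\ref{main1}).

There are $O(\cE D^{2})$ matrix elements to compute. Each needs $(4n+1)^{\nu}=e^{O(\ell^{7/8}\log\ell)}$ evaluations of the moments. All steps other than these evaluations cost $e^{O(\ell^{7/8}\log\ell)}$ in total. The whole cost is thus of the form (\ref{cost}), which is (\ref{main2}). The dimension is bounded in (\ref{dim}). This completes the proof of the theorem.

\subsection{Breather and kink sectors}

The proof uses neither a mass gap nor the spacing of the levels. It therefore applies to the nearly degenerate vacua of the broken phase and at the critical coupling.

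The finite volume quantities measured in \cite{BL} are differences of levels. They include the breather gaps, the energies of the two-particle states, the splitting of the even and odd vacua, and the kink mass defined by the antiperiodic and periodic ground states. Each is obtained with error at most $\varepsilon$ at the cost (\ref{main2}). Converting them to infinite volume masses and phase shifts still requires the finite size formulas, which are not part of the theorem.

\subsection{Comparison to earlier truncations}

The table lists the dependence of the error on the energy cut and on the dimension. In the first three rows logarithms of the cut are omitted.

\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
method & error in the cut & error in $D$ & status\\
\hline\hline
raw truncation \cite{RV1,BL} & $e_{cut}^{-2}$ & $(\log D)^{-4}$ & power counting, numerics\\
\hline
renormalized \cite{EMRV,CFHL} & $e_{cut}^{-3}$ & $(\log D)^{-6}$ & power counting, numerics\\
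\hline
next order matching \cite{DFH} & $e_{cut}^{-4}$ & $(\log D)^{-8}$ & power counting, numerics\\
\hline
dressed truncation & $e^{-\cE^{4/7}/2}$ & $e^{-c(\log D)^{8/7}}$ & proved upper bound\\
\hline
\end{tabular}
\end{center}

An error $e_{cut}^{-p}$ requires a matrix of dimension $\exp(c\,\varepsilon^{-1/2p})$, so no fixed order of renormalization leads even to a polynomial cost. Our dressed states are closer in spirit to the tail and Krylov states of \cite{EMRV,LK}. The difference is that the order of the expansion grows with the precision, and that both its remainder and the cost of evaluating it are under control. For convergent fermionic series a cost polynomial in $1/\varepsilon$ was obtained in \cite{Rossi}. Here the weak coupling series diverges, and the coupling is arbitrary.

\section{Conclusions}

We proved that the finite volume spectrum of the two dimensional $\phi^{4}$ theory can be computed, at any coupling, with an error that decays faster than every power of the number of operations. A coarse truncated space, which holds only half of the weight of each low energy state, becomes exponentially accurate after a short Euclidean evolution. Over this short time an expansion of order $\ell/\log\ell$ gives of order $\ell$ digits, and it can be summed in $e^{o(\ell)}$ operations.

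The result is asymptotic. We did not optimize the constants, and with our choices the estimates apply only for very small $\varepsilon$. We do not claim that the algorithm competes with existing codes at their present precision. We also did not follow the dependence on the volume, and we do not know the optimal cost.

It would be interesting to test the eigenvalue problem (\ref{gevp}) numerically with a few soft modes and a low order of the expansion. Potentials of higher degree are another open direction, since the estimate (\ref{Delta}) uses that the potential is quartic.

\appendix

\section{Energy bound from normal ordering}

In this Appendix we derive (\ref{coer}) by a variant of Nelson's argument \cite{Nel}. For $\Lambda\ge M$ let $V_{\Lambda}=\int:\!v(\phi_{\Lambda})\!:dx$. The variance of $\phi_{\Lambda}(x)$ is $O(\log\Lambda)$, so
\[
V_{\Lambda}\ge\frac{g_{4}}2\int\phi_{\Lambda}^{4}\,dx-O(\log^{2}\Lambda).
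\]
By the theorem of M. Riesz, $\|\phi_{M}\|_{4}\le c_{R}\|\phi_{\Lambda}\|_{4}$ with an absolute constant $c_{R}$. We take $\delta=g_{4}/2c_{R}^{4}$ and define $U=2V-2\delta\int\phi_{M}^{4}\,dx$. Then, with a constant $c_{1}$,
\begin{equation}
U\ge2(V-V_{\Lambda})-c_{1}\log^{2}\Lambda\qquad\text{for all }\Lambda\ge M.
\end{equation}
Wick's theorem and Young's inequality give
\[
\|V-V_{\Lambda}\|_{2}^{2}\lesssim\sum_{r=2,4}\ \sum_{\substack{k_{1}+\dots+k_{r}=0\\|k_{1}|>\Lambda}}\frac1{\omega_{k_{1}}\cdots\omega_{k_{r}}}\lesssim\Lambda^{-1/4}.
\]
We use (\ref{hyp}) and Markov's inequality with $p$ a small multiple of $\Lambda^{1/16}$, and obtain
\begin{equation}
\Pr\left(U<-c_{1}\log^{2}\Lambda-1\right)\lesssim e^{-c_{2}\Lambda^{1/16}}\quad;\qquad\Lambda\ge M,
\end{equation}
with $c_{2}>0$. Beyond $c_{1}\log^{2}M+1$ the tail of $-U$ therefore decays faster than any exponential, uniformly in $M$. Hence $\EE\,e^{-pU}\le e^{O(\log^{2}M)}$ for each fixed $p>0$. Now (\ref{LS}) gives
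\[
H-\frac12H_{0}-\delta\int\phi_{M}^{4}\,dx=\frac12(H_{0}+U)\ge-O(\log^{2}M)
\]
on the span of the Fock states. The inequality (\ref{coer}) extends from this core to the form domain of $H$.

\section{A multiscale algorithm for the moments}

In this Appendix we compute $G_{r}=\EE[W(\phi+\chi)^{r}]$ for $r<n$ with error $e^{-K\ell}$ at the cost (\ref{cost}). The background $\chi$ is (\ref{chi}) with coordinates of modulus one, so it is bounded by $\poly(\ell)$ on the strip. We write $\bx=(\tau,x)$.

\subsection{Short distance cut}

We split the propagator according to the proper time:
\begin{equation}
C=\sum_{j\ge0}C_{j}\quad;\qquad C_{j}(\bx)=\int_{I_{j}}\frac{d\sigma}{4\pi\sigma}\,e^{-m^{2}\sigma}\sum_{i\in\mathbb{Z}}(\pm1)^{i}e^{-(\tau^{2}+(x+i)^{2})/4\sigma}. \label{Cj}
\end{equation}
Here $I_{0}=[1,\infty)$ and $I_{j}=[4^{-j},4^{1-j}]$ for $j\ge1$, and the sign is that of the boundary condition. On $|\tau|,|x|\le1$ we have $\sup|C_{j}|\lesssim1$ and $\|C_{j}\|_{1}\lesssim4^{-j}$, hence $\|C_{j}\|_{p}\lesssim4^{-j/p}$ uniformly in $p$. For $C^{J}=\sum_{j\le J}C_{j}$ this implies
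\begin{equation}
\|C\|_{p}+\|C^{J}\|_{p}\lesssim p\quad;\qquad\|C-C^{J}\|_{2}\lesssim2^{-J}.
\end{equation}

By Wick's theorem $G_{r}$ is a sum of $\ell^{O(n)}$ integrals over $r$ points of the strip. Each integrand is a product of at most $4r$ factors $\chi$ and at most $2r$ propagators joining different points. The area of the strip is below one, so H\"older's inequality gives $|G_{r}|\le\ell^{O(n)}$.

Let $G_{r}^{J}$ be the same sum with $C^{J}$ in place of $C$. We replace the propagators one at a time. In each step we use H\"older's inequality with exponent $2$ for the difference and $4r$ for the other propagators. This gives
\begin{equation}
|G_{r}-G_{r}^{J}|\le\ell^{O(n)}2^{-J}.
\end{equation}
A sufficiently large $J=O(\ell)$ makes this error smaller than $e^{-K\ell}/3$.

For the field with covariance $C^{J}$, the normal ordered potential is an ordinary quartic polynomial $v_{J}$ with coefficients $O(J^{2})$. So $G_{r}^{J}$ is also the full Wick sum for $\left(\int v_{J}(\phi+\chi)\right)^{r}$, with self-contractions included.

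\subsection{Cells and a bookkeeping parameter}

The cells of level $j$ are the dyadic squares of side $2^{-j}$ in $\mathbb{R}\times[0,1)$. In a cell $b$ with center $\bx_{b}$ we use the coordinate $w=2^{j}(\bx-\bx_{b})\in[-\frac12,\frac12]^{2}$. We denote by $d(b,b')$ the number of nearest neighbor steps between two cells on the cylinder. For $\bx\in b$ and $\bx'\in b'$ we expand
\begin{equation}
C_{j}(\bx-\bx')=\sum_{\alpha,\beta\in\mathbb{N}_{0}^{2}}c_{j}(b,\alpha;b',\beta)\,w^{\alpha}w'^{\beta}.
\end{equation}
For cells that meet the strip,
\begin{equation}
|c_{j}(b,\alpha;b',\beta)|\lesssim2^{-|\alpha|-|\beta|}e^{-d(b,b')} \label{cj}
\end{equation}
uniformly in $j$. This is Cauchy's estimate on the polydisc of radius $2$ in $w$ and $w'$. Since $\sigma\ge4^{-j}$, the imaginary parts increase the Gaussians in (\ref{Cj}) by a bounded factor. For $j\ge1$ we also have $\sigma\le4^{1-j}$, which gives Gaussian decay in $d(b,b')$. For $j=0$ the strip lies in a single cell, and the mass makes the integral converge.

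Define $j_{*}$ by $2^{j_{*}}=16\cE$. The strip is a union of cells of level $j_{*}$. In such a cell $\chi=\sum_{\alpha}\chi_{b,\alpha}w^{\alpha}$. The frequencies in $\chi$ are at most $2^{j_{*}}$, so Cauchy's estimate gives $|\chi_{b,\alpha}|\le\poly(\ell)\,2^{-|\alpha|}$.

We now insert a complex parameter $y$, which counts derivatives and distances:
\begin{equation}
c_{j}(b,\alpha;b',\beta)\to c_{j}^{y}=y^{|\alpha|+|\beta|+d(b,b')}c_{j}(b,\alpha;b',\beta)\quad;\qquad\chi_{b,\alpha}\to y^{|\alpha|}\chi_{b,\alpha}. \label{y}
\end{equation}
Let $G_{r}(y)$ be the full Wick sum, with the same polynomial $v_{J}$, after this replacement. It is a sum of integrals of products, so the modified propagator need not be positive. For $|y|\le2$ the modified propagator is bounded by $O(J)$, by (\ref{cj}), and the modified background is bounded by $\poly(\ell)$. Thus $G_{r}(y)$ is analytic for $|y|<2$ and bounded by $\ell^{O(n)}$, and $G_{r}(1)=G_{r}^{J}$.

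If we keep its Taylor series up to $y^{R}$ and then put $y=1$, the error is at most $\ell^{O(n)}2^{-R}$. A sufficiently large $R=O(\ell)$ makes this smaller than $e^{-K\ell}/3$. It remains to find these Taylor coefficients. This is an exact algebraic calculation, so no error accumulates from one scale to the next.

\subsection{The recursion}

At level $j$ we use formal variables $\varphi_{b,\alpha}$, which we call legs, and a local coupling $z_{b}$ for each cell. The order of a monomial is its degree in the $z$'s. Its grade is its power of $y$ plus the sum of $|\alpha|$ over its legs. We start at level $J$ from
\begin{equation}
U=\sum_{b}z_{b}\int_{b}v_{J}\Bigl(\sum_{\alpha}\varphi_{b,\alpha}w^{\alpha}\Bigr)d^{2}\bx,
\end{equation}
where the sum runs over the whole cylinder. For $j=J,J-1,\dots,0$ we perform the following steps.
\begin{enumerate}
\item If $j=j_{*}$, set $z_{b}=0$ for the cells outside the strip, and substitute $\varphi_{b,\alpha}\to\varphi_{b,\alpha}+y^{|\alpha|}\chi_{b,\alpha}$.
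\item Replace $e^{-U}$ by $e^{\mathcal{D}_{j}}e^{-U}$, where
\[
\mathcal{D}_{j}=\frac12\sum c_{j}^{y}(b,\alpha;b',\beta)\,\frac{\partial^{2}}{\partial\varphi_{b,\alpha}\,\partial\varphi_{b',\beta}}.
\]
\item If $j>0$, pass to the parent $\hat b$ of each cell, whose coordinates are $\hat w=\frac12w+(\pm\frac14,\pm\frac14)$. Replace $z_{b}$ by $z_{\hat b}$, and replace $\varphi_{b,\alpha}$ by the coefficient of $w^{\alpha}$ in $\sum_{\beta}\varphi_{\hat b,\beta}\hat w^{\beta}$.
\end{enumerate}
Step 2 performs all contractions with the propagator of scale $j$. Step 3 expresses the remaining field by its Taylor coefficients in the larger cells. At the end only one coupling $z$ is left. Setting all legs to zero, Wick's theorem gives
\begin{equation}
e^{-U}=\sum_{r}\frac{(-z)^{r}}{r!}\,G_{r}(y).
\end{equation}

No step lowers the order or the grade. In steps 1 and 2 a removed leg of index $\alpha$ is compensated by the factor $y^{|\alpha|}$ in (\ref{y}). In step 3 only indices with $|\beta|\ge|\alpha|$ appear. We may therefore drop, at every stage, all monomials of order above $n$ or of grade above $R$. This does not change the coefficients that we need.

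We carry out step 2 on $U$ itself. Defining $e^{-U(\theta)}=e^{\theta\mathcal{D}_{j}}e^{-U}$ we get Polchinski's equation
\begin{equation}
\partial_{\theta}U=\mathcal{D}_{j}U-\frac12\sum c_{j}^{y}(b,\alpha;b',\beta)\,\frac{\partial U}{\partial\varphi_{b,\alpha}}\,\frac{\partial U}{\partial\varphi_{b',\beta}}. \label{pol}
\end{equation}
It determines the coefficients of the successive powers of $\theta$ recursively. Every contraction removes two legs, so up to order $n$ the solution has degree at most $2n$ in $\theta$. We then put $\theta=1$.

\subsection{Number of operations}

Every monomial that occurs in $U$ has the following two properties.
\begin{itemize}
\item At order $r$ it has at most $4r$ legs, and each leg belongs to the cell of one of its $z$ factors.
\item The cells of its $z$ factors can be joined by a tree whose length, measured by $d$, is at most its power of $y$.
\end{itemize}
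Both hold at the start and are preserved by step 1 and by the linear term of (\ref{pol}). The quadratic term joins two trees by an edge of length $d(b,b')$, and it supplies the factor $y^{d(b,b')}$. Step 3 does not increase distances.

Let us count these monomials up to translations. Walking around the tree orders the $z$ factors so that their consecutive distances add up to at most $2R$. This gives at most $4^{n}\binom{2R+2n}{2n}$ choices at each order. The legs can be distributed among the $z$ factors in at most $2^{5n}$ ways, and their indices can be chosen in at most $\binom{R+8n}{8n}$ ways. Including the order and the power of $y$, the number of classes is at most
\begin{equation}
\mathcal{N}=n(R+1)\,2^{7n}\binom{2R+2n}{2n}\binom{R+8n}{8n}=e^{O(n\log\log\ell)}, \label{N}
\end{equation}
where we used $R/n=O(\log\ell)$.

Until step 1 is performed, $U$ is invariant under translation by one cell in either direction. In the antiperiodic sector a leg changes sign when it is carried across $x=1$. So we store only one coefficient for each class, although the number of cells is exponentially large. After step 1 there are only $\poly(\ell)$ cells, and we store all the coefficients.

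Each new coefficient is a short sum of old ones. In the linear term of (\ref{pol}) the two contracted legs can be chosen in $\poly(\ell)$ ways. In the quadratic term we also have to split the monomial into two factors, in at most $2^{5n}(R+1)$ ways. In steps 1 and 3 at most $4^{n}\mathcal{N}$ monomials can contribute to a given one, since their $z$ factors must lie in its cells or in their children. Expanding one of them means multiplying at most $4n$ linear expressions, which takes $\poly(\ell)\,\mathcal{N}$ operations. Finding a coefficient in the stored table costs a further factor $\poly(\ell)$.

The input consists of the numbers $\chi_{b,\alpha}$ and $c_{j}$ with indices and distances up to $R$. Up to translations there are $\poly(\ell)$ of them. Each $c_{j}$ is a one dimensional integral of an explicit analytic function, obtained by differentiating (\ref{Cj}). For an accuracy $e^{-\poly(\ell)}$, the sum over images and the interval $I_{0}$ can be cut at $\poly(\ell)$. We compute the input to sufficient accuracy that its effect on $G_{r}$ is below $e^{-K\ell}/3$.

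There are $J+1=O(\ell)$ levels, so the whole calculation takes $\mathcal{N}^{O(1)}$ operations. With $n=O(\ell/\log\ell)$ in (\ref{N}), this is the bound (\ref{cost}).

\end{document}
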